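# Noncommutative T-systems on arbitrary bipartite graphs: Laurent positivity and periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco proved the positive Laurent property for a noncommutative T-system on the infinite path. We define such a system on every connected, locally finite bipartite graph and prove the positive Laurent property for all admissible initial data. No relations are imposed on the initial variables. The infinite path gives Di Francesco's theorem, and a single edge gives Kontsevich's rank two positivity conjecture. We also obtain an explicit expansion formula and noncommutative Zamolodchikov periodicity in all types ADE.

## 1. Introduction

### Previous results

Di Francesco [DF] studied the recursion
$$T_{j,k+1}T^\bullet_{j,k-1}=1+T_{j-1,k}T^\bullet_{j+1,k},$$
together with quasi-commutation relations between neighbouring variables. He proved that its solutions are positive noncommutative Laurent polynomials in any admissible initial data. He asked for other geometries, for higher rank, and for a noncommutative Zamolodchikov periodicity.

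The strongest related results known to me are the following.

* **Surfaces.** Berenstein and Retakh [BR2] proved Laurent positivity for noncommutative marked surfaces, which include Di Francesco's system. Berenstein, Huang and Retakh [BHR] extended this to orbifolds and tagged triangulations, including the finite types A, B, C, D. Noncommutative friezes on polygons are studied in [CHJ].
* **Rank two.** For Kontsevich's recursion, the Laurent property is due to Usnich [U] and Berenstein–Retakh [BR1]. Positivity is due to Di Francesco–Kedem in affine type [DK1], Lee–Schiffler for equal exponents [LS], and Rupel in general [R1]. Rupel also treated polynomial exchange relations [R2].
* **Polygonal cluster algebras.** A Laurent phenomenon for further quivers is proved in [GKNW], under centrality conditions on the variables.

The positivity theorems in this list all concern finite mutation type. Here we treat every bipartite graph.

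### The system

Let $\Gamma$ be a connected, locally finite bipartite graph with nonempty edge set $E$. Multiple edges are allowed. Call the two vertex classes even and odd. At each vertex $v$, choose a cyclic order of the edges and an integer $n_v\ge1$. Put $d_v=n_v\deg v$.

Permutations of $E$ act on the right. Let $\pi_0$ rotate the edges about their odd endpoints, and let $\pi_1$ rotate them about their even endpoints. Define $\gamma$ and all $\pi_k$ by
$$\pi_0\pi_1=\pi_1\gamma\pi_0,\qquad \pi_{k+1}\gamma\pi_{k-1}=1.$$
By induction, $\pi_k\pi_{k+1}=\pi_{k+1}\gamma\pi_k$ and $\pi_{k+2}=\pi_{k+1}^{-1}\pi_k^{-1}\pi_{k+1}$ for all $k\in\mathbb Z$.

Let $v_1(e)$ and $v_2(e)$ be the odd and even endpoints of $e$. Define all $v_k$ by $v_{k+2}(e\pi_k)=v_k(e)$. By induction, for every $k$:

* the fibres of $v_{k+1}$ are the cycles of $\pi_k$;
* the pairs $\{v_k(e),v_{k+1}(e)\}$, $e\in E$, list the edges of $\Gamma$.

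Let $\mathcal A$ be a ring. The *variables* are units $t_k(e)\in\mathcal A$. We say that $t_k(e)$ sits at the vertex $v_k(e)$ at time $k$. Let $t_k$ be the $E\times E$ matrix with entries $t_k(e)$ at $(e,e\pi_k)$ and zeros elsewhere. Let $C$ be a matrix with units $C(e)$ at $(e,e\gamma)$ and zeros elsewhere. Let $D_k$ be the diagonal matrix with entries
$$D_k(e)=t_k(e)\,t_k(e\pi_k)\cdots t_k(e\pi_k^{d_v-1}),\qquad v=v_{k+1}(e).$$
This product goes $n_v$ times around the neighbours of $v$. The matrix $D_k$ commutes with $t_k$.

The **noncommutative T-system of $\Gamma$** is
$$t_{k+1}Ct_{k-1}=1+D_k, \tag{E}$$
$$t_kt_{k+1}=t_{k+1}Ct_k. \tag{S}$$
It lifts the commutative recursion $T_{v,k+1}T_{v,k-1}=1+\prod_{uv\in E}T_{u,k}^{n_v}$. The idea of writing a T-system as one operator recursion comes from [DK2].

**A single edge.** Here $C=t_1^{-1}t_0t_1t_0^{-1}$, and (E) is Kontsevich's recursion with two arbitrary alternating exponents.

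**The infinite path.** Take $n_v=1$, $E=2\mathbb Z\times\{\pm\}$ and $v_k(i,\pm)=i\pm k$. Then $(i,\pm)\pi_k=(i\pm2(k+1),\mp)$ and $(i,\pm)\gamma=(i\pm4,\pm)$. Put
$$t_k(i,+)=T_{i+k,k},\qquad t_k(i,-)=T^\bullet_{i-k,k},\qquad C(e)=1.$$
Then (S) consists of Di Francesco's quasi-commutation relations. The rows $(i,+)$ of (E) are his recursion. The rows $(i,-)$ are its consequence $T^\bullet_{j,k+1}T_{j,k-1}=1+T^\bullet_{j+1,k}T_{j-1,k}$, derived in [DF, §4.1].

### Results

A *height function* assigns to each vertex $v$ an integer $m_v$ of the parity of $v$, with $|m_u-m_v|=1$ on edges. The *initial variables* are those sitting at $v$ at time $m_v$.

We call $m$ *admissible* if, for fixed $v$, we have $\operatorname{dist}(u,v)-|m_u|\to\infty$ as $u$ leaves every finite set. This is automatic for finite graphs. For the infinite path it says that the projections onto the initial path used in [DF] exist.

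**Theorem 1.** *Let $\Gamma$ be as above and let $m$ be admissible. In every solution of (E) and (S), each variable is a finite sum of products of the initial variables and their inverses. Moreover, there is a solution in which the initial variables freely generate a free group whose group ring embeds in $\mathcal A$.*

**Theorem 2.** *Let $\Gamma$ be a Dynkin diagram of type ADE with at least two vertices and Coxeter number $h$, and let all $n_v=1$. Then every solution satisfies*
$$t_{k+h+2}=Ct_kC^{-1}.$$
*In particular, if all $C(e)=1$, the solution is periodic.*

Theorem 7 below gives an explicit expansion for flat initial data.

Theorem 1 contains the main theorems of [DF], [LS] and [R1]. To my knowledge it is new for $E_6,E_7,E_8$, for their affine extensions, and for all wild graphs with at least three vertices. Theorem 2 lifts the commutative periodicity of Fomin and Zelevinsky [FZ].

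As in [DF], we consider only the mutations given by the T-system. We make no claim about arbitrary mutation sequences, polynomial exchange relations, or the octahedron recurrence.

The proof writes a variable as a product over a two-letter word, with one correction for each cut of the word. Inclusion–exclusion then turns the corrections into forbidden patterns. The resulting formula is in the spirit of the Dyck path models of [LS, LLZ]. The identities of Section 3 were suggested by the truncated preprojectives of [RW] and the generating extensions of [CEFR]. We use no results from these papers.

## 2. Initial data

A *monomial solution* has its variables and the $C(e)$ in a group. It satisfies (S), and satisfies $t_{k+1}Ct_{k-1}=D_k$ in place of (E).

**Lemma 3.** *Let $m$ be admissible.*

1. *In a solution or monomial solution, each $C(e)$ is a fixed Laurent monomial in the initial variables.*
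2. *Any choice of initial variables in a group extends to a monomial solution.*
3. *Any choice of positive initial variables in an ordered division ring extends to a solution.*

*Proof.* Write $S_k(e)$ for row $e$ of (S). It involves variables at $v_k(e)$ at time $k$, variables at $v_{k+1}(e)$ at time $k+1$, and one entry of $C$. Call it *initial* if these variables are initial.

Fix $e'$ and put $u_k=v_k(e'\gamma)$. For each $k$, exactly one relation $S_k(e)$ contains $C(e')$. Its variables sit at $(u_k,k)$ and $(u_{k-1},k+1)$, so $(u_k)$ is a walk in $\Gamma$. The even integers $g_k=k-m_{u_k}$ increase in steps of $0$ or $2$. By admissibility they tend to $\pm\infty$ with $k$. Hence $(g_{k-1},g_k)=(-2,0)$ for exactly one $k$. Thus $C(e')$ occurs in exactly one initial relation, which proves (1).

For (2) and (3), define $C$ by the initial relations. Define the other variables, upwards and downwards from $m$, by $t_{k+1}Ct_{k-1}=D$. Here $D$ is $D_k$ or $1+D_k$, and it is invertible. Admissibility makes this recursion well founded. We have
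$$t_kt_{k+1}=D\,t_k(Ct_{k-1})^{-1},\qquad t_{k+1}Ct_k=D\,t_{k-1}^{-1}t_k.$$
So $S_{k-1}(e)$ is equivalent to $S_k(e\pi_{k-1})$, which involves the same two vertices. Each resulting chain of equivalent relations contains an initial one. Hence (S) holds. ∎

The group ring of a free group embeds in an ordered division ring in which the group elements are positive [N]. This proves the last sentence of Theorem 1.

The transposes $t_{-k}^{\mathsf T}$ and $C^{\mathsf T}$ form a solution over $\mathcal A^{\mathrm{op}}$, with permutations $\pi_{-k}^{-1}$ and vertex maps $v_{2-k}$. Each variable keeps its vertex, and its time changes sign. It therefore suffices to prove Theorem 1 for variables above $m$.

## 3. Local identities

A product of our matrices *read from* $e$ means its entry in row $e$. This selects one entry of each factor, so each factor $t_l$ acquires a vertex. Exponents in the identities below depend on these vertices.

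At *level* $k$ we write
$$y=t_k,\quad x=t_{k-1},\quad z=(Cx)^{-1},\quad w=Ct_{k-2},\quad p=t_{k+1},\quad q=Ct_{k-2}C^{-1}.$$
A prime denotes level $k-1$. Thus $p'=y$, $y'=x$, $x'=t_{k-2}$ and $z'=w^{-1}$. The definitions and (S) give
$$x=yz^{-1}y^{-1},\qquad zq=wz,\qquad xz=C^{-1},\qquad C^{-1}q=x'C^{-1}. \tag{1}$$

**Vertices.** Fix $e$, and put $v=v_{k+1}(e)$, $d=d_v$ and $u_j=v_k(e\pi_k^{-j})$. The $u_j$ run through the neighbours of $v$, and $u_{j+d}=u_j$.

A letter $q$ read from $e$ sits at $v_{k+2}(e)=u_1$. Reading a letter $p$ first does not change this vertex. For $0\le j\le d$, the words $pq^j$ and $p'^{\,d-j}q'$ have the same permutation $\pi_k^{-j}\pi_{k+1}$. Read from $e$, their letters sit at
$$v,u_1,\dots,u_j\qquad\text{and}\qquad u_d,u_{d-1},\dots,u_{j+1},v,$$
respectively.

**Solutions.** In a solution, (E) gives $p=(1+y^d)z$. It also gives $yw=1+x^r$, where $r=d_u$ and $u$ is the vertex of this $y$. Finally, it gives $q'=z(1+q^d)=(1+w^d)z$.

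For $0\le j\le d$ put
$$Z_j=(y^{d-j}+w^j)z,$$
so that $Z_0=p$ and $Z_d=q'$. Then
$$Z_j=Z_{j-1}\,q-y^{d-j}x^{r-1}C^{-1}\qquad(1\le j\le d), \tag{2}$$
$$Z_j=p'Z_{j+1}-y'^{\,r-1}x'^{\,j}C^{-1}\qquad(0\le j<d). \tag{3}$$
In (2), $r=d_{u_j}$. In (3), $r=d_u$ for the vertex $u$ of the factor $p'$. Both follow from (1):
$$Z_{j-1}q=\bigl(y^{d-j}(1+x^r)+w^j\bigr)z,\qquad yZ_{j+1}=\bigl(y^{d-j}+(1+x^r)w^j\bigr)z,$$
and $x^rw^jz=x^{r-1}x'^{\,j}C^{-1}$.

**Low and high monomials.** For a letter $p$ at $v$ and a letter $q$ at $u$, define
$$\check p=y^{d_v}z,\qquad \hat p=z,\qquad \check q=z^{-1}y^{-1}z,\qquad \hat q=z^{-d_u-1}y^{-1}z.$$
We call $\check{\ }$ the *low* and $\hat{\ }$ the *high* monomial, and extend both multiplicatively to words. In a solution,
$$p=\check p+\hat p,\qquad q=z^{-1}wz=\check q+\hat q. \tag{4}$$

In a monomial solution we have instead $\check p=p$, $\hat q=q$ and $yw=x^r$. Also $\check q'=wx^{-1}w^{-1}=z$ and $\hat q'=w^dz$. Hence, for $B=pq^j$ and $B'=p'^{\,d-j}q'$, a monomial solution satisfies
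$$\check B=\check B'=y^{d-j}z,\qquad \hat B=\hat B'=w^jz. \tag{5}$$

## 4. Words and links

Fix a variable $t_N(e)$. We construct words $W_{N-1},W_{N-2},\dots$, all read from $e$. The word $W_k$ uses the letters $p,q$ of level $k$.

A *block* is a maximal factor of the form $pq^j$. A *cut* is a gap between letters or an end of the word. A *link* is an occurrence of a factor $U|V$, with a marked cut called its *centre*, together with two integers $a,b\ge0$.

Start with $W_{N-1}=p$ and no links. If $W_k$ is a single block $pq^d$, stop. Otherwise form $W_{k-1}$ by replacing every block by its *image*:
$$pq^j\longmapsto p'^{\,d-j}q'.$$
Here and below, $d=d_v$ for the vertex $v$ of the block's letter $p$. The links of $W_{k-1}$ are of two kinds.

* **New links.** For $j\le i<d$, the suffix $p'\,|\,p'^{\,d-1-i}q'$ of the image of $pq^j$ is a link. Its integers are $(d_u-1,i)$, where $u$ is the vertex of its first letter.
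* **Inherited links.** Take a link $U|V$ of $W_k$ with integers $(a,b)$, centred between two blocks. Extend $V$ by the $c\ge0$ remaining letters $q$ of its last block. Pass to images and omit the first $a$ letters. This gives a link $U'|V'$ with integers $(b,c)$.

**Proposition 4.** *The construction is well defined. Each $W_k$ begins with $p$, and its blocks $pq^j$ have $j\le d$. Moreover:*

* **(L1)** *Every interior cut is the centre of exactly one link. In each link, $U$ begins with $p$ and $V$ ends with $q$.*
* **(L2)** *In every monomial solution, $\check U\hat V=y^ax^bC^{-1}$.*
* **(L3)** *Write $V=p^{j_1}q\cdots p^{j_n}q$, and let $r_s=d_u$ for the vertex $u$ of its $s$-th letter $q$. Then $j_s\le r_s$ for all $s$, and $j_n+b<r_n$.*
* **(L4)** *The first block $pq^i$ of $U$ has $d-i\ge a+1$.*
* **(L5)** *A link centred just before a letter $q$ has the form $pq^{j-1}|q$, with $(a,b)=(d-j,\,d_{u_j}-1)$.*

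*Proof.* By the Perron–Frobenius theorem, choose $\mu>0$ and numbers $\omega_v>0$ with
$$\omega_{u_1}+\dots+\omega_{u_{d_v}}=\mu\,\omega_v.$$
If $\Gamma$ is infinite, any given number of steps involves only finitely many vertices. We then use the Perron–Frobenius vector of a sufficiently large ball.

We carry one more property through the induction.

**(H)** There are $\alpha\ge0$ and $\beta>0$ as follows. Define a function $H$ on cuts that starts at $0$, rises by $\alpha\omega_v$ across a $p$ at $v$, and falls by $\beta\omega_u$ across a $q$ at $u$. Then $H\ge0$, and $H$ ends at $0$. A cut is followed by $q$ if and only if $H\ge\beta\omega_u$, where $u$ is the vertex of a $q$ read from that cut.

For $W_{N-1}=p$, take $(\alpha,\beta)=(0,1)$. Now assume that $W_k$ begins with $p$ and satisfies (L1)–(L3) and (H).

*Step 1: an identity in a free group.* By Lemma 3, there is a monomial solution in which all nonzero entries of $y$ equal one free generator and all those of $z$ equal another. To see this, note that $x=yz^{-1}y^{-1}$, so prescribing $y,z$ amounts to prescribing $t_k,t_{k-1}$. Call the two generators $y,z$ again.

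By (1), $y^ax^bC^{-1}=y^{a+1}z^{-b-1}y^{-1}z$. The inverse of the high monomial of $p^{j_s}q$ is $z^{-1}yz^{r_s-j_s+1}$. So (L2) becomes
$$\prod_{\text{blocks }pq^i\text{ of }U}y^{d-i}z=y^{a+1}z^{r_n-j_n-b-1}\,\bigl(yz^{r_{n-1}-j_{n-1}}\bigr)\cdots\bigl(yz^{r_1-j_1}\bigr)\,z. \tag{6}$$
By (L3), the right side is a positive word beginning with $y^{a+1}$.

*Step 2: lengths of blocks.* Put $\alpha'=\beta$ and $\beta'=\mu\beta-\alpha$. Across a factor $pq^d$, the function $H$ changes by $-\beta'\omega_v$.

Suppose $\beta'\le0$. After the first letter, $H=\alpha\omega_v\ge\beta(\omega_{u_1}+\dots+\omega_{u_d})$. By (H), the word begins with $pq^d$. If another letter followed, the link centred there would have $U=pq^d$. The left side of (6) would then be $z$, which is impossible. So $W_k=pq^d$.

Suppose $\beta'>0$. Each block starts with $H<\beta\omega_{u_1}$. After $pq^d$ we would still have $H<\beta\omega_{u_1}=\beta\omega_{u_{d+1}}$, so no further $q$ can follow. Hence $j\le d$ in every block. The first block has $j<d$, because it starts at $H=0$.

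In particular, the construction stops exactly when $\beta'\le0$.

*Step 3: (L4) and (L5).* Both sides of (6) are now positive words, so they agree letter by letter. Comparing their beginnings gives (L4).

Suppose $V$ begins with $q$, so that $j_1=0$. The last block of $U$ then has $i<d$, so the left side ends in $yz$. If $n\ge2$, the right side ends in $z^{r_1+1}$, a contradiction. So $n=1$ and the right side is $y^{a+1}z^{r_1-b}$. It follows that $b=r_1-1$, that $U$ is one block $pq^i$, and that $a=d-i-1$. This is (L5).

*Step 4: the next word.* Let $\beta'>0$. By Step 2, $W_{k-1}$ is defined and begins with $p'$. Property (L1) follows from (L4).

For a new link, (L3) is immediate, and
$$\check U\hat V=y\,w^{i+1}z=x^{d_u}w^iz=y'^{\,d_u-1}x'^{\,i}C^{-1}.$$

For an inherited link, (5) gives $\check U=y^a\check U'$ and $\hat V'=\hat Vq^c$. Hence
$$\check U'\hat V'=x^bC^{-1}q^c=y'^{\,b}x'^{\,c}C^{-1}.$$
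The word $V'$ is a product of images, so $j_s\le r_s$. The last block of $V$ is $pq^i$ with $i\ge1$. The last inequality of (L3) reads $(d-i-c)+c<d$, which holds.

It remains to prove (H) with $(\alpha',\beta')$. A block and its image change $H$ by the same amount:
$$\alpha\omega_v-\beta\sum_{s\le j}\omega_{u_s}=\alpha'\sum_{s>j}\omega_{u_s}-\beta'\omega_v.$$
So the values at block boundaries are unchanged. Within an image, $H$ rises and then falls once, so $H\ge0$.

Let $H_*$ be the value at the end of the block. Then $0\le H_*<\beta\omega_{u_{j+1}}$. Just before $q'$ the value is $H_*+\beta'\omega_v\ge\beta'\omega_v$. Just before any $p'$ of the image it is at most
$$H_*+\beta'\omega_v-\beta\omega_{u_{j+1}}<\beta'\omega_v.$$
A letter $q'$ read from any of these cuts sits at $v$. At the right end of the word, $H=0$. This proves (H). ∎

## 5. Flat initial data and periodicity

A *tiled word* has a value in $\mathcal A$ on each letter, and a finite family of factors, called *tiles*, with weights in $\mathcal A$. Its *partition function* $\Phi$ is a sum over all sets of pairwise disjoint tiles. Each set contributes the left-to-right product of the weights of its tiles and the values of the uncovered letters.

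Suppose $W_k$ is tiled, and each tile begins with $p$ or is a single letter $q$. For a letter $q$, let $\mathbf q$ be its value plus the weights of the single-letter tiles on it. Call a tile *long* if it meets at least two blocks.

**Lemma 5.** *In this situation, suppose that $W_{k-1}$ is tiled as follows.*

1. *Every tile that meets an image contains the last letter of that image.*
2. *Each block and its image, with the tiles contained in them, have the same partition function.*
3. *The other tiles $J'$ correspond bijectively to the long tiles $J$. The tile $J'$ covers the images of the blocks met by $J$, except for some initial letters $p'$ of the first image, and*
$$(\text{values of the omitted letters})\cdot\operatorname{wt}(J')=\operatorname{wt}(J)\,\mathbf q\cdots\mathbf q.$$
*The last product is over the letters following $J$ in its last block.*

*Then $\Phi(W_{k-1})=\Phi(W_k)$.*

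*Proof.* A long tile contains the letter $p$ of every block it meets. So it excludes all other tiles meeting those blocks, except single-letter tiles on the trailing letters $q$. Likewise, $J'$ excludes all other tiles meeting the corresponding images.

Group both sums by the set of long tiles used. The blocks met by these tiles contribute equally by hypothesis 3. The other blocks contribute equally by hypothesis 2. ∎

**Proposition 6.** *In a solution, give the letters of $W_k$ their values $p,q$. Take the links as tiles, with weights $-y^ax^bC^{-1}$. Then $\Phi(W_k)=t_N(e)$.*

*Proof.* This is clear for $k=N-1$. By (L5) and (2), a block $pq^j$ has partition function $Z_j$. By repeated use of (3), so does its image with the new links. For inherited links, (1) gives
$$y^ax^bC^{-1}q^c=p'^{\,a}\cdot y'^{\,b}x'^{\,c}C^{-1}.$$
Apply Lemma 5. ∎

Colour each letter of $W_k$ low or high. A colouring *matches* a link $U|V$ if all of $U$ is low and all of $V$ is high. Its monomial is the ordered product of the corresponding low and high monomials. This is a Laurent monomial in the entries of $t_{k-1}$ and $t_k$.

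**Theorem 7.** *Whenever $W_k$ is defined, $t_N(e)$ is the sum of the monomials of the colourings of $W_k$ that match no link.*

*Proof.* Suppose two distinct links overlap. Then the right part of the link with the earlier centre meets the left part of the other. Hence the links matched by any one colouring are pairwise disjoint.

By Lemma 3, $t_{k-1}$ and $t_k$ also extend to a monomial solution, with the same $C$. So (L2) holds for the actual $x,y,z$. Now expand Proposition 6 using (4). A colouring that matches exactly $s$ links receives the coefficient $\sum_i\binom si(-1)^i$. This is $1$ if $s=0$ and $0$ otherwise. ∎

For example, on a single edge with both $n_v=3$, the first words are $p$, $pppq$ and $pppq\,pppq\,ppq$. They have $2$, $9$ and $9\cdot9\cdot5-4-36=365$ allowed colourings. This agrees with $T_{k+1}T_{k-1}=1+T_k^3$ started at $1,1$.

**Proof of Theorem 2.** Here $\mu=2\cos(\pi/h)$. Put $[s]=\sin(s\pi/h)/\sin(\pi/h)$. At level $N-1-s$ we have $(\alpha,\beta,\beta')=([s],[s+1],[s+2])$. So the construction stops at $s=h-2$, that is, at $k=N-h+1$, with $W_k=pq^d$. Proposition 6 gives $t_N(e)=Z_d=q'$. This is the entry in row $e$ of $Ct_{N-h-2}C^{-1}$.

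If all $C(e)=1$, then $C$ is a finite permutation matrix and has finite order. ∎

## 6. Arbitrary initial data: proof of Theorem 1

We use the same words $W_k$. Different letters now reach the initial data at different levels. When a letter does so, we record its remaining terms in a tile of positive weight.

### Notation

Let $G$ be the group generated by the initial variables. Let $\mathcal P\subset\mathcal A$ be the set of finite sums of elements of $G$, including $0$. Write $f\le g$ if $g-f\in\mathcal P$. This relation is transitive, and it is preserved by addition and by multiplication by elements of $\mathcal P$ on either side.

Let $t_N(e)$ sit at $v_*$, with $N>m_{v_*}$. By admissibility, the set
$$K=\{(u,l): m_u<l\le N-\operatorname{dist}(u,v_*)\}$$
is finite. We prove $t_N(e)\in\mathcal P$ by induction on $|K|$.

Let $\bar t$ be the monomial solution with the same initial variables. By Lemma 3 it has the same $C$, and its entries lie in $G$. In this section, all low and high monomials, and $\bar z$, are computed in $\bar t$.

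The symbols $y,x,x'$ now denote *hybrid* values. At a vertex $u$ and time $l$, the hybrid value is the true variable if $l\ge m_u$, and the variable of $\bar t$ if $l\le m_u$.

Every variable in a letter or link weight satisfies $l\le N-\operatorname{dist}(u,v_*)$, by (3) and the construction. By induction, the hybrid values of all these variables, other than $t_N(e)$ itself, lie in $\mathcal P$.

A letter of $W_k$ at a vertex $u$ is *live* if $m_u<k$, and *dead* otherwise.

### The invariant

We tile each $W_k$ so that $\Phi(W_k)=t_N(e)$ and the following hold.

* **(I1)** A live letter has its true value. The value of a dead letter is its low monomial.
* **(I2)** The tiles are the links and some *positive tiles*, whose weights lie in $\mathcal P$. A positive tile ends in a dead $q$. Every link centred in its interior begins inside it.
* **(I3)** A link has weight $-y^ax^bC^{-1}\xi$, where $\xi\in\mathcal P$ and $\hat V\xi\le\Theta(V)$. If its last letter is live, then $\xi=1$.

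Here $\Theta(V)$ is a sum over all ways of partitioning $V$ into positive tiles and single live letters. Each partition contributes an ordered product, in which a tile gives its weight and a live letter gives its high monomial.

By (I2) and (L1), a positive tile with at least two letters begins with $p$: consider the link centred after its first letter. So the tiles have the form required for Lemma 5.

The invariant holds for $W_{N-1}=p$. Assume it for $W_k$. Call a block *deep* if the vertex $v$ of its letter $p$ has $m_v\le k-3$. Otherwise $m_v\ge k-1$, and we call the block *shallow*.

### Deep blocks

All neighbours $u$ of $v$ have $m_u\le k-2$. So all letters of the block and its image are live. No positive tile ends in the block, and links ending in it have $\xi=1$. All variables in the correction terms of (2) and (3) lie on or above $m$, so their hybrid values are the true ones.

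Give the new links $\xi=1$. As in Proposition 6, the block and its image both have partition function $Z_j$. The new links satisfy (I3), because all their letters are live.

### Shallow blocks

Now all neighbours have $m_u\ge k-2$. The value of $p$ is $y^d\bar z+\Theta(p)$. If $p$ is live, then $m_v=k-1$ and this is (E). If $p$ is dead, then $\Theta(p)=0$ and the factors $y$ have their monomial values.

Let $q_j$ be the $j$-th letter $q$ of the block, and put $r=d_{u_j}$. Let $\xi_j$ belong to the link $pq^{j-1}|q_j$. We claim that
$$\mathbf q_j\ge\Theta(q_j),\qquad y\bar z\,\mathbf q_j\ge\bar z+x^{r-1}C^{-1}\xi_j, \tag{7}$$
where this $y$ is the last factor of $y^{d-j+1}$ and sits at $u_j$.

* If $q_j$ is live, then $m_{u_j}=k-2$ and $m_v=k-1$. So $\mathbf q_j=q_j=\hat q_j=\Theta(q_j)$ and $\xi_j=1$. All variables in (7) have their true values, and $yzq=(1+x^r)z$ gives equality.
* If $q_j$ is dead, then $m_{u_j}\ge k$, so $y$ and $x$ have their monomial values. By (I3), $\mathbf q_j=\check q_j+\Theta(q_j)\ge\check q_j+\hat q_j\xi_j$. Now use $y\bar z\check q_j=\bar z$ and $y\bar z\hat q_j=x^{r-1}C^{-1}$.

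Let $\Phi_j$ be the partition function of the prefix $pq^j$. Let $\tau_j$ be the total weight of the positive tiles equal to this prefix. By (L5),
$$\Phi_j=\Phi_{j-1}\mathbf q_j-y^{d-j}x^{r-1}C^{-1}\xi_j+\tau_j.$$
Write $\Phi_j=y^{d-j}\bar z+R_j$. Then $R_0=\Theta(p)$, and (7) gives $R_j\ge R_{j-1}\mathbf q_j+\tau_j$. Also $\Theta(pq^j)=\Theta(pq^{j-1})\Theta(q_j)+\tau_j$. By induction on $j$,
$$R_j\ge R_{j-1}\mathbf q_j,\qquad R_j\ge\Theta(pq^j)\ge0. \tag{8}$$

Now let $pq^j$ be the whole block. In its image, the letters $p'$ have the values $y$. The letter $q'$ is dead and has value $\check q'=\bar z$. Give the new links $\xi=0$, and put one positive tile of weight $R_j$ on the whole image. The image then has partition function $\Phi_j$, and these tiles satisfy (I2) and (I3).

### Long tiles

Replace a long positive tile by the union of the images of the blocks it meets. Multiply its weight on the right by the trailing factors $\mathbf q$.

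This preserves (I2). The tile ended in a shallow block, so it now ends in a dead $q'$. A new link centred inside it begins in the same image. An inherited link centred inside it comes from a link that was centred in the old tile, and so began there.

Next take a long link $U|V$ with $c$ trailing letters. If its last block is deep, put $Q=\hat q^{\,c}$ and $\xi'=1$. If its last block is shallow, put
$$Q=\mathbf q\cdots\mathbf q,\qquad \xi'=(\hat q^{\,c})^{-1}\xi Q\in\mathcal P.$$
Hypothesis 3 of Lemma 5 follows from $C^{-1}q^c=x'^{\,c}C^{-1}$. We apply this identity in the true solution in the deep case, and in $\bar t$ in the shallow case. In each case these are the hybrid values of $x'$. Therefore $\Phi(W_{k-1})=\Phi(W_k)$.

In both cases $\hat V'\xi'=\hat V\xi Q\le\Theta(V)Q$. To finish (I3), it remains to show
$$\Theta(V)\,Q\le\Theta(V'). \tag{9}$$

Group the partitions of $V$ by the long positive tiles they use. We bound the contributions piece by piece.

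* A long tile, followed by the remaining single letters of its last block, contributes at most the weight of the new tile. This follows from $\Theta(q)\le\mathbf q$. If the block is the last one of $V$, we include $Q$ in this contribution.
* A deep block $B$ not met by these tiles contributes $\hat B$, including $Q$ if it is last. By (5), this is the contribution of its image partitioned into live letters.
* A shallow block $pq^j$ not met by these tiles contributes $\Theta(pq^j)$. If it is last, it contributes $\Theta(pq^{j-c})Q$. By (8), either is at most $R_j$, the weight of the tile on its image.

Different groups give different partitions of $V'$. This proves (9), and hence the invariant for $W_{k-1}$.

### Conclusion

Suppose first that the construction stops, at $W_k=pq^d$. If this block is deep, then $t_N(e)=Z_d=q'$, which lies in $\mathcal P$ by induction. If it is shallow, then $t_N(e)=\bar z+R_d\in\mathcal P$.

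Otherwise, take $k+2$ below all times occurring in $K$. Then all letters are dead, and all hybrid values in link weights are monomial values. By (L2) and (I3), each link has weight
$$-\check U\hat V\xi=-\check U\,\Theta(V)+\rho,\qquad \rho\in\mathcal P.$$
Expand $\Phi(W_k)$ according to the set of links that contribute $\rho$. Each term is a product of such elements $\rho$ and of partition functions of the intervals between them. In those partition functions, links have weight $-\check U\Theta(V)$. It suffices to show that each of them lies in $\mathcal P$.

Fix such an interval. A *configuration* is a set of disjoint positive tiles in it. Its weight, with low monomials on the uncovered letters, lies in $\mathcal P$. Say that it matches a link $U|V$ in the interval if none of its tiles meets $U$ and $V$ is a union of its tiles.

As in Theorem 7, the links matched by one configuration are pairwise disjoint. Expand each $\Theta(V)$. A configuration that matches exactly $s$ links then receives the coefficient $\sum_i\binom si(-1)^i$. So the partition function is the sum of the weights of the configurations that match no link, and it lies in $\mathcal P$.

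Hence $t_N(e)\in\mathcal P$, which proves Theorem 1. ∎
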